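\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\e}{{\rm e}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bE}{{\bf E}}

\title[Arnold's average, uniformly in the base]{On a problem of Arnold:
the average multiplicative order, uniformly in the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_g(x)$ be the mean value over $n\le x$ of the multiplicative order of
$g$ modulo $n$. Under the Generalized Riemann Hypothesis, Kurlberg and
Pomerance estimated $T_g(x)$ for $1<|g|\le\log x$. Under the same hypothesis
we show that their formula is uniform for $1<|g|\le G$ exactly when
$\log\log G\le(\log\log x)^{1+o(1)}$, and we find how small $T_g(x)$ can be
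past this point. We also prove an asymptotic formula for $T_g(x)$, with
relative error $O((\log\log x)^3/\log x)$ for fixed $g$. It holds uniformly
for $\log|g|\le x^{o(1)}$, and this range is best possible.
\end{abstract}

\maketitle

\section{Introduction}

For integers $g,n$ with $|g|>1$ and $n\ge1$, write $\ell_g(n)$ for the order
of $g$ in $(\Z/n\Z)^\times$, with the convention that $\ell_g(n)=0$ when
$(g,n)>1$. We are concerned with the mean value
$$
T_g(x):=\frac1x\sum_{n\le x}\ell_g(n).
$$
Arnold \cite{Ar} predicted that $T_g(x)$ is asymptotic to a positive constant
times $x/\log x$. Under the Generalized Riemann Hypothesis for Dedekind zeta
functions (GRH), Shparlinski \cite{Sh} proved that it is of larger order. With
$$
B=\e^{-\gamma}\prod_p\left(1-\frac1{(p-1)^2(p+1)}\right)=0.34537\dots,
$$
Kurlberg and Pomerance \cite[Theorem~1]{KP} then proved on the GRH that
\begin{equation}\label{eq:KP}
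T_g(x)=\frac x{\log x}\exp\left(\frac{B\log\log x}{\log\log\log x}(1+o(1))\right)
\end{equation}
as $x\to\infty$, uniformly for $1<|g|\le\log x$.

Our first aim is to find exactly how large $g$ may be in \eqref{eq:KP}. The
answer depends on whether $|g|$ is a perfect power, so throughout we write
$$
g=\pm g_0^h,\qquad g_0\ge2\text{ not a perfect power}.
$$

\begin{thm}\label{thm:range}
Assume the GRH, and let $G=G(x)\ge2$. Formula \eqref{eq:KP} holds uniformly
for $1<|g|\le G$ if and only if
$$
\log\log G\le(\log\log x)^{1+o(1)}.
$$
It holds uniformly for those $1<|g|\le G$ with $h=1$ if and only if
$$
\log\log G\le(\log x)^{o(1)}.
$$
The necessity of both conditions does not require the GRH.
\end{thm}

For instance, \eqref{eq:KP} is valid for $|g|\le\exp((\log x)^A)$ with any
fixed $A$. Theorem~\ref{thm:range} follows from a result which also describes
what happens beyond the two thresholds. The letters $p,q,r$ are reserved for
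primes, and we put
$$
y=\log\log x,\qquad z(v)=\log\log(16v)\quad(v\ge1).
$$
We let $\delta$ be a sufficiently small positive absolute constant.

\begin{thm}\label{thm:size}
Assume the GRH. Let $x$ be large and $2\le G\le\exp(x^\delta)$.

{\rm(i)} For $1<|g|\le G$ we have
$$
T_g(x)=\frac x{\log x}\exp\Bigg(\frac{By}{\log y}\bigg(
\prod_{\substack{q\mid h\\ q>y}}\Big(1-\frac1q\Big)
+O\Big(\frac{\log\log y}{\log y}+\frac{\log z(g_0)}y\Big)\bigg)\Bigg).
$$

{\rm(ii)} With $V=\log(y+z(G))$,
$$
\min_{1<|g|\le G}T_g(x)=\frac x{V\log x}
\exp\left(\frac{By}V+O\Big(1+\frac{y\log V}{V^2}\Big)\right).
$$

{\rm(iii)} With $U=y-\log z(G)$,
$$
\min_{\substack{1<|g|\le G\\ h=1}}T_g(x)=\frac x{\log x}
\exp\left(\frac{BU}{\log U}\Big(1+O\Big(\frac{\log\log U}{\log U}\Big)\Big)\right).
$$
The implied constants are absolute, and the three upper bounds do not require
the GRH.
\end{thm}

At $G=\exp(x^\delta)$ the minimum in (iii) has Arnold's order of magnitude
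$x/\log x$, and the minimum in (ii) is smaller by a factor of order
$\log\log x$. Some bound on $G$ is needed, since the product $g$ of the primes
up to $x$ has $\log g\sim x$ and $T_g(x)=1/x$. We do not treat the intermediate
range $x^\delta<\log G<x$.

Formula \eqref{eq:KP} leaves an unbounded factor of $T_g(x)$ undetermined. Our
second aim is to remove it, again in the largest possible range of $g$.

\begin{thm}\label{thm:asymp}
Assume the GRH. For each $g$ there is an entire function $F_g$ of exponential
type zero such that, for large $x$ and $\log|g|\le x^\delta$,
$$
T_g(x)=\frac{xF_g(\log\log x)}{\log x}\left(1+O\Big(\frac{(\log\log x)^3}{\log x}
+\frac{z(g_0)}{\log x}\log\frac{\log x}{z(g_0)}\Big)\right),
$$
with an absolute implied constant. In particular
\begin{equation}\label{eq:sim}
T_g(x)\sim\frac x{\log x}F_g(\log\log x)
\end{equation}
uniformly for $\log|g|\le x^{o(1)}$. There is no $\alpha>0$ for which
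\eqref{eq:sim} holds uniformly for $\log|g|\le x^\alpha$.
\end{thm}

The function $F_g$ is unique, because an entire function of exponential type
zero that decays exponentially along a ray vanishes identically. Its Taylor
coefficients are given by \eqref{eq:F} below. For fixed $g$, the relative error
is within a factor $(\log\log x)^2$ of that in Hooley's theorem on primitive
roots \cite{Ho}; we do not claim that it is optimal.

The right side of \eqref{eq:KP} first appeared in work of Erd\H os, Pomerance
and Schmutz \cite{EPS}, as the mean value of Carmichael's function. Luca and
Shparlinski \cite{LS} and Kim \cite{Ki} obtained it after a further average
over $g$. As in \cite{EPS,KP}, our lower bounds come from integers with one
very large prime factor and many smaller ones. Theorem~\ref{thm:asymp} adapts
Wirsing's method \cite{Wi} for multiplicative functions. Although $\ell_g$ is
not multiplicative, it satisfies
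\begin{equation}\label{eq:key}
\ell_g(mn)=L\,\ell_{g^L}(n),\qquad\text{where }L=\ell_g(m),\quad(m,gn)=1.
\end{equation}
Estimates that are uniform in the base then allow us to replace Wirsing's
single equation by an infinite linear system.

Proofs of the GRH have very recently been announced by OpenAI and by Liu; see
\cite[Theorem~1.1 and \S1]{Liu}. Granting these, \eqref{eq:KP} and all our
results are unconditional. We have not checked those proofs, so we keep the
hypothesis in our statements. It enters only through Theorem~\ref{thm:cheb}.

\subsection{The average over primes}

By \eqref{eq:key}, we need an estimate over primes in which $h$ may be
arbitrarily large. Let $D_g(d)$ be the degree over $\Q$ of the splitting field
of $X^d-g$. Let $\kappa$ be the multiplicative function with
$\kappa(q^j)=q^{-j}-q^{1-j}$, so that $|\kappa|\le1$ and
$\sum_{d\mid n}\kappa(d)=1/n$. For $t\ge3$ and integers $H\ge1$ put
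$$
b(H)=\frac{\phi(H)}H,\qquad Q=Q(t)=\exp\sqrt{\log t},\qquad
s_t(H)=\sum_{q\mid H,\ q>Q}\frac1q,
$$
$$
\eta(t)=\min\left(1,\frac{\log\log t+z(g_0)}{\log t}\right),\qquad
c_g=\sum_{d\ge1}\frac{\kappa(d)}{D_g(d)}.
$$

\begin{thm}\label{thm:prime}
Assume the GRH. Uniformly for all $|g|>1$ and $t\ge3$,
$$
\frac1t\sum_{p\le t}\frac{\ell_g(p)}p\log p
=c_g+O\left(b(h)\eta(t)+\frac1{\log^2t}+s_t(h)\log t\right).
$$
\end{thm}

Averages of this kind were studied by Stephens \cite{St} and in
\cite[Theorem~2]{KP}, where the same constant $c_g$ occurs. The proof follows
Hooley \cite{Ho}, with the treatment of large $g$ due to Fan and Pollack
\cite{FP}. They showed that Hooley's formula is uniform for
$\log|g|\le t^{o(1)}$. The constant $c_g$ is evaluated exactly in
\cite[Proposition~3]{KP}; the following form suits us better.

\begin{prop}\label{prop:cg}
If $g>0$ and $2^e\|h$, then for some $|\theta|\le6/7$,
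$$
c_g=(1+\theta4^{-e})\prod_q\Big(1-\sum_{j\ge1}q^{1-3j+\min(j,v_q(h))}\Big).
$$
On the GRH, $c_g\asymp b(h)$ and $c_g\le1$ for all $g$.
\end{prop}

\section{Preliminary results}

Square brackets denote least common multiples, $P(d)$ is the largest prime
factor of $d$ (with $P(1)=1$), and $N_k=[1,2,\dots,\lfloor k\rfloor]$, so that
$\log N_k\le1.04k$. For $p\nmid g$ let $i_g(p)=(p-1)/\ell_g(p)$. We use
freely that $b(H)\gg1/z(H)$, and that $\ell_{g^L}(n)=[L,\ell_g(n)]/L$ when
$(n,g)=1$. The latter identity gives \eqref{eq:key}.

The degrees $D_g(d)$ were found by Wagstaff \cite[Proposition~4.1]{Wa}; see
also \cite[\S2]{KP}.

\begin{prop}\label{prop:wag}
We have $D_g(d)=d\phi(d)/((d,h)\epsilon_g(d))$ with
$\epsilon_g(d)\in\{\frac12,1,2\}$. If $g>0$ and $2^e\|h$, there is a multiple
$n_g$ of $2^{e+1}$ such that $\epsilon_g(d)=2$ for $n_g\mid d$ and
$\epsilon_g(d)=1$ otherwise.
\end{prop}

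Next is the conditional Chebotarev theorem of Lagarias and Odlyzko, in the
form \cite[$(20_R)$]{Se}, after partial summation; compare
\cite[Lemma~3.1]{FP}. The error does not involve $h$, because the splitting
field of $X^d-g$ has degree at most $d^2$ and is unramified at primes not
dividing $dg_0$.

\begin{thm}\label{thm:cheb}
Assume the GRH. For $t\ge2$ and $d\le t$,
$$
\sum_{\substack{p\le t,\ p\nmid g\\ d\mid i_g(p)}}\log p
=\frac t{D_g(d)}+O\big(t^{1/2}\log t\,\log(tg_0)\big).
$$
\end{thm}

Rankin's method, with exponent $1/\log Q$, gives for large $t$
\begin{equation}\label{eq:rankin}
\sum_{\substack{d>t^{1/4}\\ P(d)\le Q}}\frac1{\phi(d)}
\le\e^{-\frac14\sqrt{\log t}}\prod_{q\le Q}\Big(1+O\Big(\frac1q\Big)\Big)
\ll\frac1{\log^4t}.
\end{equation}
If $\log t\ge4z(H)^2$, then $Q\ge\log^2(16H)$, and so $s_t(H)\ll Q^{-1/2}$.
Hence Theorem~\ref{thm:prime} and Proposition~\ref{prop:cg} give
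\begin{equation}\label{eq:prime}
\frac1t\sum_{p\le t}\frac{\ell_g(p)}p\log p=c_g\big(1+O(\eta(t))\big)
\qquad(\log t\ge4z(h)^2).
\end{equation}

\begin{lem}\label{lem:sieve}
Let $t\ge3$ and $H\ge1$, and let $q$ be $1$ or a prime at most $t^{2/3}$. Then
$$
\sum_{\substack{p\le t\\ q\mid p-1}}\frac1{(p-1,H)}
\ll\frac t{q\log t}\prod_{r\mid H,\ r\le t}\Big(1-\frac1r\Big).
$$
\end{lem}

\begin{proof}
Write $p=qn+1$, and let $R$ be the product of the primes $r\le t$ dividing
$H$. Then
$$
\frac1{(p-1,H)}\le\frac1{(n,R)}=\sum_{d\mid R,\ (d,n)=1}\frac{\phi(d)}R.
$$
For $d\mid R$, sift the integers $n\le t/q$ by the odd primes
$r\le t^{1/10}$, $r\ne q$, removing the class $-1/q$ and, if $r\mid d$, the
class $0$. By Brun's sieve \cite[Theorem~2.2]{HR}, there are
$\ll b(d)t/(q\log t)$ values of $n$ with $qn+1\le t$ prime and $(n,d)=1$.
Finally,
$\sum_{d\mid R}b(d)\phi(d)/R=\prod_{r\mid R}(1-1/r+1/r^2)\ll b(R)$.
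\end{proof}

Define
$$
\beta(H)=\sum_{d\mid H}\frac{\kappa(d)}{\phi(d)}
=\prod_{q\mid H}\Big(1-\sum_{j=1}^{v_q(H)}q^{1-2j}\Big)\asymp b(H).
$$

\begin{lem}\label{lem:beta}
For $k\ge2$ and $H=hN_k$ we have $c_{g^{N_k}}=\beta(H)(1+O(1/k))$ and
$$
\beta(H)=\frac B{\log k}\prod_{q\mid h,\ q>k}\Big(1-\frac1q\Big)
\cdot\Big(1+O\Big(\frac1{\log k}\Big)\Big).
$$
\end{lem}

\begin{proof}
Let $v=v_q(H)$. As $q$ varies, the numbers $q^{v+1}$ are distinct integers
exceeding $k$. Apply Proposition~\ref{prop:cg} to $g^{N_k}=g_0^H$. We have
$4^{-e}\ll k^{-2}$, and the factor at $q$ differs from that of $\beta(H)$ by
$O(q^{-2v-2})$. This proves the first claim.

For $q\le k$ we have $v\ge1$, and the factor of $\beta(H)$ at $q$ is
$$
\Big(1-\frac1q\Big)\Big(1-\frac1{(q-1)^2(q+1)}\Big)+O\big(q^{-3(v+1)/2}\big).
$$
For $q>k$ with $q\mid h$ it is $1-1/q+O(q^{-3})$. Now use Mertens' theorem.
\end{proof}

\begin{lem}\label{lem:BV}
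If $\log t\ge4z(H)^2$, then
$$
\sum_{p\le t}\frac{\log p}{(p-1,H)}\le\beta(H)t+O\Big(\frac t{\log^2t}\Big).
$$
\end{lem}

\begin{proof}
Let $H'$ be the largest divisor of $H$ with $P(H')\le Q$. The sum is at most
$\sum_{d\mid H'}\kappa(d)\sum_{p\le t,\,d\mid p-1}\log p$. Use the
Bombieri--Vinogradov theorem for $d\le t^{1/4}$. For larger $d$, bound the
inner sum by $(t/d)\log t$ and use \eqref{eq:rankin}. This gives
$\beta(H')t+O(t/\log^2t)$, and $\beta(H')-\beta(H)\ll s_t(H)\ll Q^{-1/2}$.
\end{proof}

\begin{lem}\label{lem:mono}
Suppose that $0\le R(n)\le R(m)$ whenever $m\mid n$, and let
$Z=\sum_{n\le x}R(n)/n$. For $1\le t\le x$ and $\sqrt x\le t_1<t_2\le x$,
$$
\sum_{n\le t}R(n)\ll\frac{tZ}{\log(2t)},\qquad
\sum_{t_1<n\le t_2}\frac{R(n)}n\ll\frac{1+\log(t_2/t_1)}{\log x}Z.
$$
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:log}
\log t\sum_{n\le t}R(n)=\sum_{n\le t}R(n)\log\frac tn
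+\sum_{m\le t}\ \sum_{d\le t/m}R(md)\Lambda(d).
\end{equation}
Both terms on the right are $O(tZ)$, the second by Chebyshev's bound. This
gives the first estimate, and a dyadic subdivision gives the second.
\end{proof}

\section{Proofs of Theorems \ref{thm:range} and \ref{thm:size}}

\subsection{Two lemmas}

In both lemmas $x$ is large, $\log|g|\le x^\delta$, and
$$
2\le k\le(\log x)^{3/2},\qquad N=N_k,\qquad H=hN,\qquad\beta=\beta(H).
$$
Thus $g^N=g_0^H$, $z(H)\ll y$ and $\beta\gg1/y$. Passing from $g$ to $g^N$
changes each order by a factor at most $N$, and makes the order nearly
multiplicative.

\begin{lem}\label{lem:upper}
If $4z(H)^2\le\log w\le\log x$, then without any hypothesis
$$
T_g(x)\ll\frac{\beta x}{\log x}\exp\bigg(\beta(y-\log\log w)+O(k)
+\sum_{p\le w,\ p\nmid g}\frac1{p(p-1,H)}\bigg).
$$
\end{lem}

\begin{proof}
Let $R(n)=\prod_{p\mid n}(p-1,H)^{-1}$ if $(n,g)=1$, and $R(n)=0$ otherwise.
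The order of an $H$th power modulo $p^a$ is at most $\phi(p^a)/(p-1,H)$. So
$\ell_g(n)\le N\ell_{g^N}(n)\le NnR(n)$, and $T_g(x)\le N\sum_{n\le x}R(n)$.

Let $Z=\sum_{n\le x}R(n)/n$ and $w_0=\exp(4z(H)^2)$. We have
$$
\sum_{n\le x}R(n)\log n\le\sum_{m\le x}R(m)\sum_{p^a\le x/m}R(p)\log p^a.
$$
The inner sum is always $O(x/m)$, and it is $O(\beta x/m)$ when $m\le x/w_0$,
by Lemma~\ref{lem:BV}. By Lemma~\ref{lem:mono},
$$
\sum_{x/w_0<m\le x}\frac{R(m)}m\ll\frac{y^2Z}{\log x}\ll\beta Z.
$$
Treating $n\le\sqrt x$ trivially, we get
$\sum_{n\le x}R(n)\ll\beta xZ/\log x$. Finally
$Z\ll\exp(\sum_{p\le x}R(p)/p)$, and Lemma~\ref{lem:BV} with partial summation
bounds the part of this sum with $p>w$ by $\beta(y-\log\log w)+O(1)$.
\end{proof}

\begin{lem}\label{lem:lower}
Assume the GRH. If $z(g_0)+4z(H)^2\le\log w\le\frac1{20}\log x$ and
$u=y-\log\log w$, then
$$
T_g(x)\gg\frac{\beta x}{\log x}\exp\big(\beta u-O(u^2/k)\big).
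$$
\end{lem}

\begin{proof}
Note that $u>1$. Put $\tilde g=g^N$, and for $w<p\le x^{1/20}$ put
$a_p=\ell_{\tilde g}(p)/p^2\le1/p$. By \eqref{eq:prime} and partial summation,
$\sum a_p=c_{\tilde g}u+O(1)$, since
$\int_w^\infty\eta(t)\,dt/(t\log t)\ll1$. So Lemma~\ref{lem:beta} gives
\begin{equation}\label{eq:mass}
\Pi:=\prod(1+a_p)\gg\exp\big(\beta u-O(u/k)\big).
\end{equation}

Form a random squarefree integer $m$ by including each of these primes
independently with probability $a_p/(1+a_p)\le1/p$. A given $m$ occurs with
probability $\Pi^{-1}\prod_{p\mid m}a_p$. The expectation of $\log m$ is at
most $\frac1{20}\log x$, so $m\le x^{1/4}$ with probability at least $4/5$.
Let $L=\ell_{\tilde g}(m)$ and
$$
\Delta=\log\Big(\frac1L\prod_{p\mid m}\ell_{\tilde g}(p)\Big)
+\sum_{q\mid L,\ q>k}\frac2q\ \ge0.
$$
The first term is at most the sum of
$\log(\ell_{\tilde g}(p),\ell_{\tilde g}(p'))$ over pairs $p<p'$ dividing $m$.
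If $q^a\mid\ell_{\tilde g}(p)$ with $a\ge1$, then the prime power
$d=q^{a+v_q(N)}$ exceeds $k$ and divides $p-1$. For prime powers $d$ we have
$$
\sigma(d):=\sum_{w<p\le x,\ d\mid p-1}\frac1p\ll\frac{u+\log d}d,
$$
by a trivial estimate for $p\le d^2$ and the Brun--Titchmarsh inequality for
$p>d^2$. The expectation of $\Delta$ is therefore at most
$$
\sum_{d>k}\Lambda(d)\sigma(d)^2+\sum_{q>k}\frac{2\sigma(q)}q\ll1+\frac{u^2}k.
$$
By Markov's inequality there is a set $\mathcal M$ of values of $m$, of
probability at least $3/10$, on which $m\le x^{1/4}$ and $\Delta\ll1+u^2/k$.

Let $m\in\mathcal M$. By Proposition~\ref{prop:cg},
$$
Lc_{\tilde g^L}\gg Lb(HL)\gg\beta\e^{-\Delta}\prod_{p\mid m}\ell_{\tilde g}(p).
$$
We have $z(HL)\ll y$, so \eqref{eq:prime} applies to $\tilde g^L$ at $t=x/m$
and $t=x/2m$, with $\eta(t)\ll\delta$. As $\delta$ is small, \eqref{eq:key}
gives
$$
\sum_{x/2m<p\le x/m}\ell_g(mp)\ge L\sum_{x/2m<p\le x/m}\ell_{\tilde g^L}(p)
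\gg\frac{Lc_{\tilde g^L}x^2}{m^2\log x}
\gg\frac{\beta x^2}{\log x}\e^{-\Delta}\prod_{p\mid m}a_p.
$$
Since $p>m$ on the left, the products $mp$ are distinct. Summing over
$m\in\mathcal M$ and using \eqref{eq:mass} proves the lemma.
\end{proof}

\subsection{Conclusion}

In each case we evaluate $\beta$ by Lemma~\ref{lem:beta}.

{\em Part (i).} For the upper bound use Lemma~\ref{lem:upper} with
$k=y/\log^2y$ and $\log w=4z(H)^2$. The primes $p\le w$ contribute
$O(\log y)$. For the lower bound use Lemma~\ref{lem:lower} with $k=y\log^2y$
and $\log w=z(g_0)+4z(H)^2$. Then
$$
u=y-\log z(g_0)+O(\log y),\qquad u^2/k\le y/\log^2y,\qquad
|\log\beta|\ll\log y.
$$
In both cases $\log k=\log y+O(\log\log y)$. The product
$\prod_{q\mid h,\,q>k}(1-1/q)$ is at most the product in (i) in the first
case, and at least that product in the second. This proves (i).

{\em Part (ii).} Let $1<|g|\le G$ and $k=(y+z(G))V^2$. Since $h$ has $O(z(G))$
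prime factors, $\beta=(B/V)(1+O(\log V/V))$. Also $z(H)\ll V$. Take
$\log w=z(G)+4z(H)^2$ in Lemma~\ref{lem:lower}. Then $\log\log w\ll V$, so
$\beta u=\beta y+O(1)$, while $u^2/k\le y/V^2$. The lower bound follows.

If $z(G)\le y$, then $V=\log y+O(1)$, and the upper bound follows from (i)
with $g=2$. Otherwise put $K=z(G)/2$ and $g=2^{N_K}$, so that $g\le G$. Use
Lemma~\ref{lem:upper} with $k=2$, $H=2N_K$ and $\log w=4z(H)^2\ll V^2$. Here
$\log K=V+O(1)$, so $\beta=(B/V)(1+O(1/V))$. By Lemma~\ref{lem:sieve} with
$q=1$,
$$
\sum_{p\le w}\frac1{p(p-1,H)}
\ll1+\int_3^w\frac{dt}{t\log t\,\log\min(t,K)}
\ll1+\frac{\log\log w}{\log K}\ll1.
$$
This gives the upper bound.

{\em Part (iii).} As $\delta$ is small, $U\ge16$. Now $H=N$. We take
$k=U\log^2U$ for the lower bound and $k=U/\log^2U$ for the upper bound, with
$\log w=z(G)+4z(H)^2$ in both cases. Then $z(H)\ll\log U$, and so
$$
y-\log\log w=U+O(\log\log U),\qquad
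\beta=\frac B{\log U}\Big(1+O\Big(\frac{\log\log U}{\log U}\Big)\Big).
$$
Lemma~\ref{lem:lower} gives the lower bound. For the upper bound, let $g$ be
the largest number of the form $\prod_{p\le v}p$ not exceeding $G$. Then $h=1$,
and every $p\nmid g$ has $\log p\gg z(G)$. Hence
$$
\sum_{p\le w,\ p\nmid g}\frac1p\le\log\log w-\log z(G)+O(1)\ll\log\log U,
$$
and Lemma~\ref{lem:upper} completes the proof of Theorem~\ref{thm:size}.

The two conditions in Theorem~\ref{thm:range} are equivalent to $V\sim\log y$
and $U\sim y$ respectively. When they hold, the lower bounds in (ii) and (iii)
match the upper bound in (i), and \eqref{eq:KP} follows. Suppose that one of
them fails. Replacing $G$ by $\min(G,\exp(x^\delta))$, we have
$V\ge(1+\epsilon)\log y$, respectively $U\le(1-\epsilon)y$, for some
$\epsilon>0$ and arbitrarily large $x$. The upper bound in (ii), respectively
(iii), then contradicts \eqref{eq:KP}. This proves Theorem~\ref{thm:range}.

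\section{Proof of Theorem \ref{thm:asymp}}

We assume the GRH throughout this section. Let $0<\epsilon\le1/4$. Implied
constants may depend on $\epsilon$, but not on $g$, $j$ or $L$. The estimate in
the theorem uses only $\epsilon=1/4$; smaller values show that $F_g$ has type
zero.

\subsection{Some lemmas}

The number $f_j(L)$ in the next lemma is the mean of
$\ell_{g^L}(n)/n$ when $n$ is a product of $j$ independent large primes.

\begin{lem}\label{lem:f}
There are numbers $f_j(L)\ge0$ for $j\ge0$ and $L\ge1$, independent of
$\epsilon$, with the following properties. We have $f_0(L)=1$ and
$f_1(L)=c_{g^L}$. If $L\mid L'$, then $f_j(L')\le f_j(L)$. If $j\ge1$, then
$f_j(L)\ll\epsilon^jf_1(L)$. Finally, for $j\ge0$ and $\log t\ge4z(hL)^2$,
\begin{equation}\label{eq:f}
\frac1t\sum_{\substack{p\le t\\ p\nmid g}}\frac{\ell_{g^L}(p)}p
f_j([L,\ell_g(p)])\log p
=f_{j+1}(L)+O\big(\epsilon^jf_1(L)\eta(t)\big).
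\end{equation}
\end{lem}

\begin{proof}
For primes $p_1,\dots,p_j$ not dividing $g$, put
$$
L^*=[L,\ell_g(p_1),\dots,\ell_g(p_j)],\qquad W_L=\frac{L^*}{Lp_1\cdots p_j}.
$$
For a function $\Psi$ of these primes, let
$$
\langle\Psi\rangle_v=v^{-j}\sum_{p_1,\dots,p_j\le v}\Psi\log p_1\cdots\log p_j.
$$
We shall show that $f_j^v(L):=\langle W_L\rangle_v$ has a limit as
$v\to\infty$, and take this limit as $f_j(L)$. The monotonicity in $L$ is then
clear, and $f_1(L)=c_{g^L}$ by Theorem~\ref{thm:prime}.

Choose $N=N_k$, depending only on $\epsilon$, with $\beta(N)<\epsilon/2$. For
large $v$, Lemma~\ref{lem:BV} gives
$v^{-1}\sum_{p\le v}(\log p)/(p-1,N)\le\epsilon/2$. Also
$v^{-1}\sum_{p\le v}s_t(p-1)\log p\ll1/Q(t)$. Here we use the Brun--Titchmarsh
inequality for $q\le\sqrt v$, and the fact that $p-1$ has at most one larger
prime factor. Since
$$
W_L\le\frac{[p_1-1,\dots,p_j-1]}{p_1\cdots p_j}\le N\prod_i\frac1{(p_i-1,N)},
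$$
it follows for large $v$ that
\begin{equation}\label{eq:W}
\langle W_L\rangle_v\ll\epsilon^j,\qquad
\Big\langle W_L\sum_is_t(p_i-1)\Big\rangle_v\ll\frac{\epsilon^j}{Q(t)}.
\end{equation}

Let $I(t,v)$ be the left side of \eqref{eq:f} with $f_j^v$ in place of $f_j$.
We have
$$
\frac{\ell_{g^L}(p)}p\,W_{[L,\ell_g(p)]}
=\frac{[L^*,\ell_g(p)]}{Lp_1\cdots p_jp}
=W_L\,\frac{\ell_{g^{L^*}}(p)}p.
$$
Hence $I(v,v)=f_{j+1}^v(L)$, and
$$
I(t,v)=\Big\langle W_L\cdot\frac1t\sum_{p\le t}
\frac{\ell_{g^{L^*}}(p)}p\log p\Big\rangle_v.
$$
Apply Theorem~\ref{thm:prime} to $g^{L^*}$, noting that
$$
b(hL^*)\le b(hL)\asymp f_1(L),\qquad
s_t(hL^*)\le s_t(hL)+\sum_is_t(p_i-1).
$$
When $\log t\ge4z(hL)^2$ we have $s_t(hL)\ll Q^{-1/2}$ and
$f_1(L)\eta(t)\gg1/\log^2t$. So \eqref{eq:W} gives, for large $v$,
\begin{equation}\label{eq:I}
I(t,v)=\langle W_Lc_{g^{L^*}}\rangle_v+O\big(\epsilon^jf_1(L)\eta(t)\big).
\end{equation}
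Comparing this with the case $t=v$, we find for $v\ge t$ large that
\begin{equation}\label{eq:I2}
f_{j+1}^v(L)=I(t,v)+O\big(\epsilon^jf_1(L)(\eta(t)+\eta(v))\big).
\end{equation}

Now $f_0^v=1$. If $f_j^v$ converges pointwise, then $I(t,v)$ converges as
$v\to\infty$ for each fixed $t$. Since $\eta(t)\to0$ as $t\to\infty$,
\eqref{eq:I2} shows that $f_{j+1}^v(L)$ converges, and gives \eqref{eq:f}.
Finally $c_{g^{L^*}}\ll f_1(L)$, so \eqref{eq:W} and \eqref{eq:I} with $t=v$
give $f_{j+1}(L)\ll\epsilon^jf_1(L)$.
\end{proof}

Put $R_j(n)=f_j(\ell_g(n))\ell_g(n)/n$ if $(n,g)=1$, and $R_j(n)=0$ otherwise.
Let
$$
S_j(x)=\sum_{n\le x}R_j(n),\qquad Z_j(x)=\sum_{n\le x}\frac{R_j(n)}n.
$$
If $m\mid n$ and $(n,g)=1$, then $\ell_g(m)\mid\ell_g(n)$ and
$\ell_g(n)/\ell_g(m)\le\phi(n)/\phi(m)\le n/m$. So Lemma~\ref{lem:mono} applies
to each $R_j$. With $z_0=z(g_0)$, the relative error in Theorem~\ref{thm:asymp}
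is
$$
\E(y)=\e^{-y}\big(y^3+z_0(y-\log z_0)\big).
$$

\begin{lem}\label{lem:system}
For large $x$, $\log|g|\le x^{1/10}$ and $j\ge0$,
$$
\frac{S_j(x)\log x}x=Z_{j+1}(x)+O\big(\epsilon^jZ_1(x)\E(y)\big).
$$
\end{lem}

\begin{proof}
For $m\le x$ coprime to $g$, put $L=\ell_g(m)$. Then $z(hL)\le2y$, so
$f_1(L)\gg1/y$. Thus
\begin{equation}\label{eq:Rj}
R_j(m)\ll\epsilon^jR_0(m)\ll\epsilon^jyR_1(m).
\end{equation}
Use \eqref{eq:log} with $R=R_j$ and $t=x$. By Lemma~\ref{lem:mono}, its first
term is
$$
\int_1^xS_j(t)\frac{dt}t\ll\frac{\epsilon^jyxZ_1(x)}{\log x},
$$
which is acceptable. It remains to compare
$$
\Sigma(m)=\sum_{d\le x/m}R_j(md)\Lambda(d)
$$
with $xR_{j+1}(m)/m$. Let $w=\exp(16y^2)$.

For $m>x/w$, both quantities are $O(\epsilon^jyxR_1(m)/m)$ by \eqref{eq:Rj}.
By Lemma~\ref{lem:mono}, these $m$ contribute
$O(\epsilon^jy^3xZ_1(x)/\log x)$.

Now let $m\le x/w$ and $t=x/m$, so that $\log t\ge4z(hL)^2$. If $p\nmid gm$,
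then \eqref{eq:key} gives
$$
R_j(mp)=R_0(m)\frac{\ell_{g^L}(p)}pf_j([L,\ell_g(p)]).
$$
The primes dividing $m$ and the proper prime powers cause an error
$O(\epsilon^jR_0(m)(\log x+\sqrt t))$. This is absorbed when we apply
\eqref{eq:f}, and we get
$$
\Sigma(m)=\frac xmR_{j+1}(m)+O\Big(\epsilon^j\frac xmR_1(m)\eta(x/m)\Big).
$$
For $m\le\sqrt x$ we have $\eta(x/m)\ll(y+z_0)/\log x$. Group the larger $m$
according to $\nu=\lfloor\log(x/m)\rfloor$ and apply Lemma~\ref{lem:mono} to
each group. This gives
$$
\sum_{m\le x/w}\frac{R_1(m)}m\eta(x/m)
\ll\frac{Z_1(x)}{\log x}\bigg(y+z_0+\sum_{\nu\le\log x}
\min\Big(1,\frac{y+z_0}\nu\Big)\bigg).
$$
Since $y-\log z_0\ge2$, the right side is $O(Z_1(x)\E(y))$.
\end{proof}

\subsection{Conclusion}

Let $x$ be large and $\log|g|\le x^\delta$. For $j\ge1$ put
$$
Y_j(y)=\int_1^xS_j(t)\frac{dt}{t^2}=Z_j(x)-\frac{S_j(x)}x
=Z_j(x)\Big(1+O\Big(\frac1{\log x}\Big)\Big),
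$$
where $x=\exp\exp y$ and we have used Lemma~\ref{lem:mono}. The function $Y_j$
is absolutely continuous, with $Y_j'(y)=S_j(x)(\log x)/x$ almost everywhere.

Give sequences ${\bf v}=(v_1,v_2,\dots)$ the norm
$\|{\bf v}\|=\sup_j\epsilon^{-j}|v_j|$. The shift
$A{\bf v}=(v_2,v_3,\dots)$ has norm $\epsilon$, so $\e^{\zeta A}$ has norm at
most $\e^{\epsilon|\zeta|}$. By Lemma~\ref{lem:f}, $\bY=(Y_1,Y_2,\dots)$
satisfies $\|\bY\|\asymp Y_1$. By Lemma~\ref{lem:system}, for almost all
$s\ge y$,
$$
\bY'(s)=A\bY(s)+\bE(s),\qquad\|\bE(s)\|\ll\E(s)\|\bY(s)\|.
$$
Derivatives and integrals are taken coordinatewise. We have
$\E(s)\ll\E(y)\e^{-3(s-y)/4}$ and $\E(y)\ll1$. So Gronwall's inequality gives
$$
\|\bY(s)\|\ll Y_1(y)\e^{(s-y)/4},\qquad
\|\bE(s)\|\ll Y_1(y)\E(y)\e^{-(s-y)/2}.
$$
The derivative of $\e^{-sA}\bY(s)$ is $\e^{-sA}\bE(s)$, which is integrable up
to infinity. Hence $\bC=\lim_{s\to\infty}\e^{-sA}\bY(s)$ exists, has finite
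norm, and satisfies
\begin{equation}\label{eq:C}
\|\e^{yA}\bC-\bY(y)\|\le\int_y^\infty\e^{(s-y)/4}\|\bE(s)\|\,ds
\ll Y_1(y)\E(y).
\end{equation}
Define
\begin{equation}\label{eq:F}
F_g(\zeta)=\frac12\sum_{j\ge0}C_{j+1}\frac{\zeta^j}{j!},\qquad
C_j=\lim_{s\to\infty}\sum_{i\ge0}Y_{i+j}(s)\frac{(-s)^i}{i!}.
\end{equation}
The $C_j$ do not depend on $\epsilon$, and $C_j\ll_{g,\epsilon}\epsilon^j$ for
every $\epsilon$. So $F_g$ is entire of exponential type zero.

From now on let $\epsilon=1/4$. Since $2F_g(\zeta)$ is the first coordinate of
$\e^{\zeta A}\bC$, \eqref{eq:C} gives
\begin{equation}\label{eq:FZ}
2F_g(y)=Z_1(x)\big(1+O(\E(y))\big),\qquad
|F_g(y+\zeta)|\ll\e^{|\zeta|/4}Z_1(x)
\end{equation}
for all complex $\zeta$. For $x/\log^2x\le t\le x$, Lemma~\ref{lem:mono} gives
$Z_1(t)=Z_1(x)(1+O(y/\log x))$. So by Lemma~\ref{lem:system} with $j=0$,
$$
S_0(t)=\frac{tZ_1(x)}{\log x}\big(1+O(\E(y))\big).
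$$
For smaller $t$ we use $S_0(t)\le t$, noting that $Z_1(x)\ge c_g\gg1/y$.
Therefore
$$
T_g(x)=S_0(x)-\frac1x\int_1^xS_0(t)\,dt
=\frac{xZ_1(x)}{2\log x}\big(1+O(\E(y))\big).
$$
As $\delta$ is small and $x$ is large, $\E(y)$ is small. So \eqref{eq:FZ}
yields the formula in Theorem~\ref{thm:asymp}.

\subsection{The range cannot be enlarged}

Suppose that \eqref{eq:sim} holds uniformly for $\log|g|\le x^\alpha$, where we
may assume $0<\alpha<\delta$. We shall contradict the analyticity of $F_g$, by
producing a function that is only piecewise analytic, like Buchstab's function.
Fix an integer $k>1+1/\alpha$; constants may now depend on $k$. Let
$X\to\infty$, and consider
$$
g=a\prod_{p\le X}p\quad(1\le a\le\e^X),\qquad x=X^\tau\quad(k-1<\tau<k+1).
$$
Then $\log g\le3X\le x^\alpha$. Also
$Z_1(X^k)\le\prod_{X<p\le X^k}(1-1/p)^{-1}\ll1$. By \eqref{eq:FZ}, the
functions $\tau\mapsto F_g(\log\log X+\log\tau)$ are holomorphic and uniformly
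bounded in the disc $|\tau-k|<1$. The same is true of their means over $a$. Let
$\Phi_X(\tau)$ be the mean over $a$ of $T_g(x)(\log x)/x$. By \eqref{eq:sim}
and Montel's theorem, if $\Phi_X$ converges pointwise on $(k-1,k+1)$, then its
limit $\Phi$ is analytic there.

We compute the limit directly. Only integers $n$ free of primes up to $X$
contribute, and the $O(x/X)$ of these that are not squarefree are negligible.
Let $n=p_1\cdots p_j$ be squarefree, so that $j\le k$. As $a$ varies, $g$ is
equidistributed modulo $n$, with error $O(\e^{-X})$ in each class. Hence the
mean of $\ell_g(n)$ is
$$
\frac{\phi(n)^2}n\prod_q\mu_q+O(n^2\e^{-X})=n\prod_q\mu_q+O(n/X),
$$
where $\mu_q\in(0,1]$ is the mean order of an element of the Sylow $q$-subgroup
of $(\Z/n\Z)^\times$, divided by the order of that subgroup.

The number $\mu_q$ depends only on the valuations $v_q(p_i-1)$. It is $1$ if
$q$ divides no $p_i-1$, and is at least $1-1/q$ if $q$ divides just one. Thus
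$$
1-\prod_{q>M}\mu_q\le\sum_i\sum_{\substack{q>M\\ q\mid p_i-1}}\frac1q
+\sum_{i<i'}\ \sum_{\substack{q>M\\ q\mid(p_i-1,p_{i'}-1)}}1.
$$
The sum of the right side over our $n\le x$ is $O((1/M+o(1))x/\log x)$. This
follows from the Brun--Titchmarsh inequality for $q\le\sqrt X$ and trivial
estimates for larger $q$. By the prime number theorem for progressions, the
$p_i$ are asymptotically independent and uniformly distributed among the
reduced classes to any fixed modulus. So for fixed $M$ the product
$\prod_{q\le M}\mu_q$ has a limiting mean $\prod_{q\le M}\bar\mu_{q,j}$. Here
$\bar\mu_{q,j}$ is positive, independent of $\tau$, and equal to $1-O(q^{-2})$.

Letting $M\to\infty$ and applying the prime number theorem, we obtain
$$
\Phi(\tau)=\frac12\sum_{1\le j<\tau}\nu_jJ_j(\tau),\qquad
\nu_j=\prod_q\bar\mu_{q,j}>0,
$$
where $J_1=1$ and, for $j\ge2$,
$$
J_j(\tau)=\frac\tau{j!}\int_{\substack{t_1+\dots+t_j=\tau\\ t_1,\dots,t_j\ge1}}
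\frac{dt_1\cdots dt_{j-1}}{t_1\cdots t_j}.
$$
The substitution $t_i=1+(\tau-j)u_i$ turns the domain into a fixed simplex and
shows that $J_j$ is positive and analytic for $\tau>j$. But then
$\Phi-\frac12\sum_{j<k}\nu_jJ_j$ is analytic on $(k-1,k+1)$, vanishes on
$(k-1,k)$, and is positive on $(k,k+1)$. This contradiction completes the proof
of Theorem~\ref{thm:asymp}.

\section{The average over primes --- the proofs}

\subsection{Proof of Theorem \ref{thm:prime}}

Write $i(p)=i_g(p)$ and $s=s_t(h)$, and omit the primes dividing $g$ from all
sums. Since $g^2=g_0^{2h}$, we have
\begin{equation}\label{eq:div}
(p-1,h)\mid2i(p).
\end{equation}
Suppose first that $t$ is large, $s\le1$ and $z(g_0)\le\frac1{10}\log t$. As
$\ell_g(p)/p=1/i(p)+O(1/p)$, it suffices to estimate
$\sum_{p\le t}(\log p)/i(p)$. Let $i'(p)$ and $h'$ be the largest divisors of
$i(p)$ and $h$ composed of primes at most $Q$.

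{\em First step.} We have
$$
\sum_{p\le t}\frac{\log p}{i'(p)}
=\sum_{P(d)\le Q}\kappa(d)\sum_{p\le t,\ d\mid i(p)}\log p
=t\sum_{P(d)\le Q}\frac{\kappa(d)}{D_g(d)}+O\Big(\frac t{\log^2t}\Big).
$$
For $d\le t^{1/4}$ we used Theorem~\ref{thm:cheb} and $\log g_0\le t^{1/10}$.
For larger $d$ we used \eqref{eq:rankin}, since the inner sum is at most
$(t/d)\log t$ and $D_g(d)\ge\phi(d)$. By Proposition~\ref{prop:wag},
$$
\sum_{P(d)>Q}\frac1{D_g(d)}
\ll\sum_{q>Q}\frac{(q,h)}{q^2}\prod_{r\mid h}\Big(1+\frac1r\Big)
\ll\Big(s+\frac1Q\Big)\log Q.
$$
So the series for $c_g$ converges absolutely, and we may complete the sum over
$d$ with an acceptable error. It remains to bound the sum of $(\log p)/i'(p)$
over those $p\le t$ for which some prime $q>Q$ divides $i(p)$. Put
$$
t_1=\frac{\sqrt t}{\log^5t\,\log(16g_0)},\qquad
t_2=\sqrt t\,\log^2t\,\log(16g_0),
$$
so that $t^{1/3}\le t_1<t_2\le t^{2/3}$.

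{\em Second step.} The primes $q\mid h$ contribute at most $st\log t$. By
Theorem~\ref{thm:cheb}, the primes $q\nmid h$ with $Q<q\le t_1$ contribute
$$
\ll\frac tQ+t_1\sqrt t\,\log t\,\log(tg_0)\ll\frac t{\log^2t}.
$$

{\em Third step.} Let $q\nmid h$ and $q>t_2$. Since $q$ is odd and $g$ is a
$q$th power modulo $p$, so is $g_0$. Hence $p$ divides $g_0^j-1$ for some
$j\le t/t_2$. The sum of $\log p$ over all such $p$ is at most
$(t/t_2)^2\log g_0\le t/\log^4t$.

{\em Fourth step.} Let $t_1<q\le t_2$. By \eqref{eq:div},
$1/i'(p)\le2/(p-1,h')$, and $b(h')\ll b(h)$ because $s\le1$. By
Lemma~\ref{lem:sieve} and Mertens' theorem, these $q$ contribute
$$
\ll tb(h)\sum_{t_1<q\le t_2}\frac1q\ll tb(h)\eta(t).
$$

This proves the theorem under our extra assumptions. They hold for any fixed
$g$ once $t$ is large, so $c_g$ is the limit of the left side of the theorem.
In particular $0\le c_g\le1$, and the theorem is trivial if $t$ is bounded or
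$s>1$. If $s\le1$, then \eqref{eq:div} and Lemma~\ref{lem:sieve} show that the
left side is $O(b(h))$. Letting $t\to\infty$ gives $c_g\ll b(h)$ as well. These
two bounds settle the remaining case $z(g_0)>\frac1{10}\log t$, in which
$\eta(t)\gg1$.

\subsection{Proof of Proposition \ref{prop:cg}}

Let $g>0$ and $\psi(d)=\kappa(d)(d,h)/(d\phi(d))$. This function is
multiplicative, with $\psi(q^j)=-q^{1-3j+\min(j,v_q(h))}$. Put
$\psi_q=\sum_{j\ge0}\psi(q^j)$. By Proposition~\ref{prop:wag},
$$
c_g=\sum_d\psi(d)+\sum_{n_g\mid d}\psi(d)
=\prod_q\psi_q\cdot\bigg(1+\prod_{q\mid n_g}\frac1{\psi_q}
\sum_{j\ge v_q(n_g)}\psi(q^j)\bigg).
$$
We have $\sum_{j\ge1}|\psi(q^j)|\le q/(q^2-1)$. So each odd $q$ gives a factor
of absolute value at most $3/5$ in the last product. For $q=2$ we have
$\psi_2\ge1/3$ and $\sum_{j>e}|\psi(2^j)|=\frac27\cdot4^{-e}$. This proves the
formula.

Since $\psi_q=1-1/q+O(q^{-2})$ for $q\mid h$ and $\psi_q=1+O(q^{-2})$
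otherwise, it follows that $c_g\asymp b(h)$ for $g>0$. For $g<0$ we have
$\ell_{g^2}(p)\le\ell_g(p)\le2\ell_{g^2}(p)$. So Theorem~\ref{thm:prime} gives
$c_g\asymp c_{g^2}\asymp b(h)$. The bound $c_g\le1$ was noted above.

\end{document}
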